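\documentclass[10pt,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Complete quasinormal modes of Kerr black holes near the superradiant bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Kerr quasinormal modes (QNMs) in a neighborhood of the superradiant bound $\omega=m/2$ whose size does not shrink as $a\to M$. The result holds for spin weights $0,\pm1,\pm2$, every nonresonant angular sector with $m\ne0$, and every Riemann sheet around $\omega=0$. A Floquet construction gives an exact QNM condition with coefficients holomorphic in the detuning and the horizon separation, so the estimates are uniform in the overtone number. With one exception, each sheet carries an infinite ladder of zero-damping modes and no other mode. The exception arises when the critical exponent $\delta$ is real, as it is for all $\ell=|m|\ge2$. We prove that one sheet then has no zero-damping sequence: each mode climbs the ladder, leaves it, and converges to an isolated extremal QNM with nonzero damping. This is the sheet entered by $m<0$ modes that cross the negative imaginary axis from the right. Two unconventional sequences were recently reported to be zero-damping. The sequence $(\ell,m,\hat n)=(2,-1,8)$ matches the first member of an infinite zero-damping family. The sequence $(3,-3,40)$ cannot be zero-damping on that sheet, and from its published frequency we predict the endpoint $\omega\simeq-3/2-(3.73+0.16i)\times10^{-12}$.
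\end{abstract}
\maketitle

\section{Introduction}
The ringdown of a black hole is described by its quasinormal modes (QNMs), the solutions of the perturbation equations that are ingoing at the horizon and outgoing at infinity. We take the time dependence to be $\ee^{-i\omega t}$, so that $-\Im(\omega)$ is the damping rate. When the spin $a$ of a Kerr black hole approaches its mass $M$, a continuous sequence of QNMs may tend to the superradiant bound $\omega_{\rm SR}=m/2$ and lose its damping. Such a sequence is a zero-damping mode (ZDM). A sequence whose limit has negative imaginary part is a damped mode (DM).

The matching of near-horizon and exterior solutions goes back to Teukolsky and Press~\cite{TP} and was applied to resonances by Detweiler~\cite{Detweiler}. Hod~\cite{Hod} obtained the ZDM frequencies. Yang et al.~\cite{Yang1,Yang2} separated ZDMs from DMs and found a correction that oscillates with $\log(1-a/M)$. These calculations keep the overtone number fixed while the surface gravity $\kappa$ tends to zero. They control frequencies at distance $O(\kappa)$ from $\omega_{\rm SR}$, and do not say which modes occupy the rest of a fixed neighborhood. Existence theorems for ZDMs are available for spherically symmetric backgrounds~\cite{Joykutty,Hintz}. Gajic and Warnick~\cite{GW} mention the Kerr case with $m\ne0$ as a direction for further study.

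Connection formulas valid to all orders follow from the Mano--Suzuki--Takasugi (MST) series~\cite{MST,CZ,CLM}, from isomonodromic deformations~\cite{dCC}, and from conformal blocks~\cite{Bonelli}. Near-extremal spectra of related black holes have recently been derived by connection formulas and by matching~\cite{Furugori,DRB}. For massive vector fields, P.~Yang et al.~\cite{Proca} controlled the fundamental ZDM by inverting a ratio of Gamma functions, for critical exponents $0<\delta\le1/2$. Their argument combines a digamma bound with Rouch\'e's theorem, and Appendix~\ref{app:loops} applies the same idea to all overtones and all $\delta>0$.

The frequency plane also has a branch cut along the negative imaginary axis, and QNMs exist on the unconventional sheets behind it~\cite{Leung,Chen1,KKM}. Chen, Zhang, Cao, and Jing~\cite{Chen2} followed gravitational Kerr modes on these sheets toward extremality. Their central finding is that two unconventional sequences with $m<0$, labeled $(\ell,m,\hat n)=(2,-1,8)$ and $(3,-3,40)$, are ZDMs. The evidence is numerical and extends to $1-a/M=10^{-20}$ and $10^{-14}$, respectively. At exactly $a=M$ they also showed that, for real $\delta$, a geometric sequence of poles accumulates at $\omega_{\rm SR}$ behind the second cut, which starts at $\omega_{\rm SR}$. That sequence was not related to any mode with $a<M$. Geometric pole sequences produced by a complex near-horizon weight, and their thermal counterparts, are also known in holography~\cite{FLMV,Ren,AW}.

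In this paper, we find every QNM in a spin-independent neighborhood of $\omega_{\rm SR}$, on every sheet around $\omega=0$, and follow each one to $a=M$. The result goes beyond Ref.~\cite{Chen2} in three respects. It proves that unconventional ZDMs with $m<0$ exist and form infinite ladders. It shows that for real $\delta$ there is exactly one sheet on which no ZDM exists, which contradicts the reported limit of the $(3,-3,40)$ sequence. Finally, it identifies the geometric sequence of extremal poles as the set of endpoints of the modes on that sheet.

The classification is local in frequency. Its constants depend on the angular sector and on the sheet, and we do not compute them. It excludes $m=0$ and the resonant sectors defined in Eq.~\eqref{eq:nonres}, and it does not assign Schwarzschild parents.

Section~\ref{sec:method} gives the exact QNM condition. Section~\ref{sec:spectrum} states the classification and compares it with the published sequences. Section~\ref{sec:complete} counts the modes and explains the exceptional sheet. The three appendices contain the proofs: the separated solutions and their connection, the level sets of a ratio of Gamma functions, and the uniform location of the roots. We set $c=G=M=1$.

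\section{Floquet method for QNMs near the superradiant bound}\label{sec:method}
\subsection{Teukolsky equations and the critical exponent}
For spin weight $s\in\{0,\pm1,\pm2\}$, the radial Teukolsky equation is~\cite{Teukolsky}
\begin{equation}\label{eq:radial}
 \Delta^{-s}\big(\Delta^{s+1}R'\big)'
 +\left[\frac{\mathcal K^2-2is(r-1)\mathcal K}{\Delta}+4is\omega r-\lambda\right]R=0.
\end{equation}
Here $\Delta=r^2-2r+a^2$, $\mathcal K=(r^2+a^2)\omega-am$, and $\lambda=A+a^2\omega^2-2am\omega$. The angular eigenvalue $A={}_sA_{\ell m}(a\omega)$ is real and simple at $a\omega=m/2$. It is therefore holomorphic near that point~\cite{Kato}, and $\ell$ always refers to this local branch.

We describe the neighborhood of the critical point by
\begin{equation}\label{eq:variables}
 \epsilon=\sqrt{1-a^2},\qquad k=2\omega-am,\qquad
 \eta=|k|+|\epsilon|,\qquad w=\frac12-\frac{ik}{\epsilon}.
\end{equation}
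The horizons are at $r_\pm=1\pm\epsilon$, the surface gravity is $\kappa=\epsilon/[2(1+\epsilon)]$, and $\omega-m/2=k/2+O(\epsilon^2)$. We will take $\eta$ small but place no bound on $w$.

The critical exponent is defined by
\begin{equation}\label{eq:delta}
 \delta^2=\frac{7m^2}{4}-\Big(s+\frac12\Big)^2-{}_sA_{\ell m}\Big(\frac m2\Big).
\end{equation}
If $\delta^2>0$, we take $\delta>0$ and set $\nu_0=i\delta$. Otherwise we write $\delta^2=-\mu^2$ with $\mu\ge0$ and set $\nu_0=\mu$. We assume throughout that
\begin{equation}\label{eq:nonres}
 m\ne0,\qquad 2\nu_0\notin\mathbb Z.
\end{equation}
The second condition is automatic when $\delta^2>0$. Appendix~\ref{app:angular} shows that $\delta^2>0$ for all $\ell=|m|\ge2$, and that $3<2\mu<4$ for the gravitational sectors $(\ell,m)=(2,\pm1)$. The exponents tabulated in Ref.~\cite{Chen2} satisfy Eq.~\eqref{eq:nonres} in all gravitational sectors with $\ell=2,3$ and $m\ne0$.

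\subsection{Radial solutions and Riemann sheets}
For $\epsilon>0$, the ingoing solution is the Frobenius solution with $R\propto(r-r_+)^{-s-i\omega-ik/(2\epsilon)}$. We normalize it to be holomorphic in $k$ and never identically zero. This fixes it up to a nowhere vanishing factor.

The outgoing solution behaves as $r^{-1-2s+2i\omega}\ee^{i\omega r}$. It is the solution that decays along the ray
\begin{equation}\label{eq:ray}
 \arg(r-r_-)=\frac\pi2-\arg\omega,
\end{equation}
on the logarithmic cover of $|r-r_-|>2\epsilon$. A QNM is a zero of the incoming amplitude $B^{\rm inc}$ of the ingoing solution on this ray, counted with multiplicity.

The conventional sheet is $-\pi/2<\arg\omega<3\pi/2$, and sheet $b\in\mathbb Z$ is obtained by adding $2\pi b$ to $\arg\omega$. A mode that crosses the negative imaginary axis from right to left moves from $b=0$ to $b=-1$.

For $\epsilon=0$, the ingoing solution behaves as $(r-1)^{-2s-2i\omega}\ee^{ik/(r-1)}$ and decays along $\arg(r-1)=\arg(-ik)$. The point $k=0$ is then a second branch point. Unless stated otherwise we take $|\arg(-ik)|\le\pi$. In the notation of Ref.~\cite{Chen2}, our sheet $b$ is then $(\mathfrak b_W,\mathfrak b_K)=(b,0)$.

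Complex conjugation of the Teukolsky equations gives the symmetry
\begin{equation}\label{eq:mirror}
 (m,b,\omega)\longmapsto(-m,-b,-\omega^*).
\end{equation}
We therefore write all formulas for $m>0$, and obtain those for $m<0$ from Eq.~\eqref{eq:mirror}.

\subsection{Exact QNM condition}\label{sec:exact}
Appendix~\ref{app:connection} proves the following statement. There are functions $\nu(k,\epsilon)$ and $\mathcal C(k,\epsilon)$, holomorphic and nonzero in a neighborhood of $(0,0)\in\mathbb C^2$ and independent of $b$, with $\nu(0,0)=\nu_0$ and
\begin{equation}\label{eq:C}
 \mathcal C(0,0)=C\equiv\left[\frac{\Gamma(1+2\nu_0)}{\Gamma(1-2\nu_0)}\right]^2
 \prod_{\pm}\frac{\Gamma(\frac12\pm s-im-\nu_0)}{\Gamma(\frac12\pm s-im+\nu_0)}.
\end{equation}
For $\epsilon>0$ and sufficiently small $\eta$, the QNMs on sheet $b$ are, with multiplicity, the roots of
\begin{equation}\label{eq:exact}
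 \epsilon^{2\nu}\frac{\Gamma(w+\nu)}{\Gamma(w-\nu)}=Z_b(k,\epsilon),\qquad
 Z_b\equiv(-4i\omega)^{-2\nu}\,\mathcal C(k,\epsilon).
\end{equation}
The power of $-4i\omega$ is taken with $\arg(-i\omega)$ close to $2\pi b-\pi/2$. For $\epsilon=0$ and $k\ne0$, the condition is
\begin{equation}\label{eq:exact0}
 (-ik)^{2\nu}=Z_b(k,0).
\end{equation}

Replacing $\nu$ and $Z_b$ by their values at the origin gives the matching condition of Ref.~\cite{Yang2}. The all-orders form of Eq.~\eqref{eq:exact} is that of the MST and conformal-block formulas, with $\nu-1/2$ the renormalized angular momentum. The property needed here is the joint holomorphy of $\nu$ and $\mathcal C$. It implies that all dependence on the unbounded ratio $k/\epsilon$ is carried by two explicit Gamma functions.

\section{Near-critical spectrum and continuation to extremality}\label{sec:spectrum}
\subsection{Level sets for a real critical exponent}\label{sec:levels}
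For $\delta>0$, define
\begin{equation}\label{eq:G}
 G(w)=\frac{\Gamma(w+i\delta)}{\Gamma(w-i\delta)},\qquad g(w)=\log|G(w)|.
\end{equation}
The function $G$ has simple zeros at $w=-j+i\delta$ and simple poles at $w=-j-i\delta$, for $j=0,1,2,\dots$. The reflection formula gives $|C|=\cosh\pi(m-\delta)/\cosh\pi(m+\delta)$. Hence $Z_b(0,0)=\ee^{\zeta_b}$, where
\begin{equation}\label{eq:zeta}
 \zeta_b=h_b+i[\arg C-2\delta\log(2m)],\qquad
 h_b=\log T+(4b-3)\pi\delta,\qquad
 T=\frac{1+\ee^{-2\pi(m-\delta)}}{1+\ee^{-2\pi(m+\delta)}},
\end{equation}
with $-\pi<\arg C\le\pi$. To leading order, the modes on sheet $b$ lie on the level set $g=h_b$.

Appendix~\ref{app:levels} shows that $1<T<\ee^{\pi\delta}$ in every sector with $\delta^2>0$. Therefore
\begin{equation}\label{eq:window}
 |h_b|>2\pi\delta\quad(b\ne1),\qquad \pi\delta<h_1<2\pi\delta.
\end{equation}
The same appendix proves that the two cases have different geometry.

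\emph{Closed loops.} If $|\Re\zeta|>2\pi\delta$, the equation $G(w)=\ee^\zeta$ has exactly one root $\tau_j(\zeta)$ in each strip $|\Re w+j|<1/2$, $j\ge0$, and no other root. Each root is simple. The functions $\tau_j$ are holomorphic and $2\pi i$-periodic. The differences $\tau_j+j$ are bounded uniformly in $j$ when $|\Re\zeta|$ stays away from $2\pi\delta$.

\emph{One open curve.} For sufficiently small $\theta>0$, a branch $\Phi$ of $\log G$ maps $\Omega=\{w:|g(w)-h_1|<\theta\}$ conformally onto the strip $|\Re\zeta-h_1|<\theta$. Its inverse satisfies
\begin{equation}\label{eq:tau}
 \tau(\zeta)=
 \begin{cases}
 \ee^{\zeta/(2i\delta)}+O(1),&\Im\zeta\to+\infty,\\[2pt]
 \dfrac{\zeta}{2\pi i}-\dfrac\delta\pi\log|\zeta|+O(1),&\Im\zeta\to-\infty.
 \end{cases}
\end{equation}
The level set $g=h_1$ thus runs parallel to the negative real $w$ axis, bends, and leaves along the direction $\arg w=-h_1/(2\delta)$.

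\subsection{Zero-damping and finite-damping families}\label{sec:main}
We can now state the main result, which is proved in Appendix~\ref{app:roots}. Fix $s$, $\ell$, and $m>0$ satisfying Eq.~\eqref{eq:nonres}, and fix $b\in\mathbb Z$. There are constants $\rho_1,\rho_2>0$ and $N_0\ge1$ such that the following holds, with $\eta_j=\epsilon(j+1)$ and with error terms uniform in $j$, $N$, and $\epsilon$.

(i) \emph{Suppose $\delta^2<0$.} For each $j\ge0$ and $0<\eta_j\le\rho_1$ there is a QNM with
\begin{equation}\label{eq:caseI}
 k_j(\epsilon)=-i\epsilon\Big[j+\tfrac12+\mu+O\big(\eta_j+\eta_j^{2\mu}\big)\Big].
\end{equation}

(ii) \emph{Suppose $\delta^2>0$ and $b\ne1$.} For each $j\ge0$ and $0<\eta_j\le\rho_1$ there is a QNM with
\begin{equation}\label{eq:caseII}
 k_j(\epsilon)=i\epsilon\Big[\tau_j(\zeta_b-2i\delta\log\epsilon)-\tfrac12+O\big(\eta_j|\log\eta_j|\big)\Big].
\end{equation}
Its damping obeys $j<-\Im k_j/\epsilon<j+1$.

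(iii) \emph{Suppose $\delta^2>0$ and $b=1$.} For each $N\ge N_0$ and $0<\epsilon\le\rho_1/N$ there is a QNM $k_N(\epsilon)$ whose scaled frequency $w$ lies in $\Omega$ and satisfies
\begin{equation}\label{eq:caseIII}
 \Phi(w)=\zeta_1-2\pi iN-2i\delta\log\epsilon+O\big(\eta|\log\eta|\big).
\end{equation}
As $\epsilon\to0$ at fixed $N$, it converges to a simple QNM of the extremal black hole, at
\begin{equation}\label{eq:endpoint}
 \omega_N^{\rm ext}=\frac m2+\frac1{4m}\exp\!\left[\frac{\arg C-2\pi N}{2\delta}-i\vartheta\right]
 \Big[1+O\big(N\ee^{-\pi N/\delta}\big)\Big],\qquad
 \vartheta=\frac{\log T}{2\delta}\in\Big(0,\frac\pi2\Big).
\end{equation}
In particular, $\Im\omega_N^{\rm ext}<0$.

(iv) \emph{The lists are complete.} Each listed mode is simple and real analytic in $\epsilon>0$, and different labels give different frequencies. Every QNM on sheet $b$ with $\epsilon>0$ and $\eta\le\rho_2$ is one of them. At $\epsilon=0$, the set $0<|k|\le\rho_2$ contains no QNM in cases (i) and (ii), and only frequencies $\omega_N^{\rm ext}$ in case (iii).

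The modes in (i) and (ii) are ZDMs. In case (ii), $k_j/\epsilon$ has no limit. It approaches a closed loop, which it traverses with period $\pi/\delta$ in $\log\epsilon$. On the conventional sheet the loop surrounds Hod's value $-\delta-i(j+1/2)$, and its motion is the oscillation found in Ref.~\cite{Yang2}.

In case (iii) \emph{there is no ZDM}. Indeed, a continuous sequence tending to $m/2$ would eventually satisfy $\eta\le\rho_2$. Its integer label $N$ is a continuous function of $(k,\epsilon)$, by Eq.~\eqref{eq:label} below, and so remains constant. The sequence would then converge to $\omega_N^{\rm ext}\ne m/2$, a contradiction.

By Eq.~\eqref{eq:mirror}, the exceptional sheet for either sign of $m$ is
\begin{equation}
 b=\operatorname{sgn}m.
\end{equation}

\subsection{QNMs across the frequency branch cut}\label{sec:application}
Consider gravitational modes with $m<0$ on the sheet $b=-1$. The outcome in the extremal limit is decided by the sign of $\delta^2$.

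For $(\ell,m)=(2,-1)$, case (i) applies. The sheet carries infinitely many ZDMs, with $-\Im(\omega)/\kappa\to j+1/2+\mu$. Reference~\cite{Chen2} lists $\delta^2=-3.682831914$ and reports the limit $2.419070586$ for the $\hat n=8$ sequence. This is the value for $j=0$.

For $(\ell,m)=(3,-3)$, and for every sector with $\ell=-m\ge2$, case (iii) applies. No sequence on this sheet and angular branch converges to $m/2$. This conclusion uses no numerical input.

The rest of this subsection compares Eq.~\eqref{eq:caseIII} with the data of Ref.~\cite{Chen2}. The decimals are hand evaluations of closed formulas by Stirling's series. They are not part of the proof, and the predictions assume that the published point lies inside the neighborhood $\eta\le\rho_2$.

The published values for the $(3,-3,40)$ sequence are
\begin{equation}
 1-a=10^{-14},\qquad
 \omega+\tfrac32\simeq-1.102377\times10^{-7}-7.708572\times10^{-7}i,\qquad \delta=2.7936137.
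\end{equation}
The mirror mode has $m=3$, $\eta\simeq1.7\times10^{-6}$, and $w\simeq-10.40157-1.55900i$. In this sector $\Phi$ is the difference of the principal branches of $\log\Gamma(w\pm i\delta)$, and
\begin{equation}\label{eq:check1}
 \Phi(w)\simeq9.0182-55.0346i.
\end{equation}
Equations~\eqref{eq:C} and~\eqref{eq:zeta} give $\log T\simeq0.24169$ and $\arg C\simeq-1.19581$. With $N=21$, the right-hand side of Eq.~\eqref{eq:caseIII} is
\begin{equation}\label{eq:check2}
 \zeta_1-42\pi i-2i\delta\log\epsilon\simeq9.0181-55.0346i.
\end{equation}
The real and imaginary parts agree to about $10^{-4}$, consistent with the remainder $O(\eta|\log\eta|)$. The neighboring sheets would require $\Re\Phi\simeq-26.1$ or $44.1$. The published frequency therefore belongs to the exceptional sheet. Our analysis confirms that frequency and changes only its extrapolation to $a=1$.

Equation~\eqref{eq:endpoint} with $N=21$, reflected to $m=-3$, predicts the endpoint
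\begin{equation}\label{eq:prediction}
 \omega_{\rm ext}\simeq-\frac32-(3.73+0.16i)\times10^{-12}.
\end{equation}
The prediction can be tested at spins already reached. Equation~\eqref{eq:caseIII} gives $\dd w/\dd\log\epsilon\simeq-2i\delta/\Phi'(w)\simeq-0.97$ at the published point. The ratio $-\Im(\omega)/\kappa$ should therefore fall by about $1.1$ for each decade in $1-a$, whereas for a ZDM it stays between two consecutive integers. The mode leaves the ladder when $\Im\Phi$ is of order one, near $1-a\sim10^{-23}$.

\section{Spectral completeness and the critical frequency}\label{sec:complete}
\subsection{QNM count in a fixed disk}
Let $\mathcal N_b(\rho,\epsilon)$ be the number of QNMs on sheet $b$ with $|k|<\rho$. For $0<\epsilon\le\rho\le\rho_2/2$,
\begin{equation}\label{eq:count}
 \mathcal N_b(\rho,\epsilon)=\frac\rho\epsilon+O(1),
\end{equation}
uniformly in $\rho$ and $\epsilon$.

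In cases (i) and (ii), this follows from $|k_j|=\epsilon[j+O(1)]$. In case (iii), set $P=\rho/\epsilon$. By Eq.~\eqref{eq:tau}, the condition $|w-1/2|<P$ selects
\begin{equation}
 -2\pi P+2\delta\log P+O(1)<\Im\Phi(w)<2\delta\log P+O(1).
\end{equation}
The logarithms cancel in the length of this interval. Equation~\eqref{eq:caseIII} places one mode in each step $2\pi$ of $\Im\Phi$, which proves Eq.~\eqref{eq:count}.

The exceptional sheet thus has the same density of modes as the others, although none of its modes is zero-damping.

\subsection{Physical interpretation and overtone counting}
Equation~\eqref{eq:exact} says that a wave reproduces itself after one round trip between the horizon and the exterior. For real $\delta$, the throat contributes the phase $\epsilon^{2i\delta}$, which winds without limit as $\epsilon\to0$. On a closed level curve this winding returns each mode to its starting point. On an open curve it advances each mode by one position per period.

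The extremal factor $(-ik)^{2i\delta}$ has a log-modulus ranging over an interval of length $4\pi\delta$. One turn around $\omega=0$ also shifts $h_b$ by $4\pi\delta$. This is why exactly one sheet admits extremal poles near $\omega_{\rm SR}$.

While a mode on this sheet is still far down the ladder, Eqs.~\eqref{eq:tau} and~\eqref{eq:caseIII} give
\begin{equation}\label{eq:drift}
 -\frac{\Im k_N}{\epsilon}=N-\frac\delta\pi\log\frac1{|k_N|}+O(1).
\end{equation}
Its damping is proportional to $\kappa$ up to a logarithm, so over a limited range of spins it resembles a ZDM. Its apparent overtone number nevertheless decreases until $|k_N|$ is of order $\ee^{-\pi N/\delta}$, after which the frequency approaches its endpoint. The spectrum as a set still accumulates at $m/2$, because the endpoints do so as $N\to\infty$.

Equation~\eqref{eq:exact0} depends on the two frequency logarithms only through their sum. The endpoints~\eqref{eq:endpoint} on $(\mathfrak b_W,\mathfrak b_K)=(1,0)$ therefore have the same frequencies as the geometric sequence found in Ref.~\cite{Chen2} on $(0,1)$, where $\arg k\to2\pi-\vartheta$. All sufficiently late members of that sequence are limits of nonextremal Kerr QNMs. We make no claim about their excitation by a source.

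\section{Conclusions}
An exact connection formula with holomorphic coefficients determines the Kerr spectrum in a fixed neighborhood of the superradiant bound, uniformly in the spin and the overtone number. On the conventional sheet, the ZDM ladder exists for every overtone and exhausts this neighborhood. The same is true on every unconventional sheet when $\delta^2<0$, and on all but one when $\delta^2>0$.

On the remaining sheet, $b=\operatorname{sgn}m$, every nearby mode ends at an isolated extremal QNM with nonzero damping. Unconventional zero-damping at negative $m$ on the sheet $b=-1$ is thus established for $(2,-1)$ and excluded for $(3,-3)$. Explicit values of the neighborhood radius, the resonant sectors, and the relation between $N$ and the Schwarzschild overtone label remain open.

\section*{Data availability}
No numerical data were generated. The inputs used in Sec.~\ref{sec:application} are printed in Ref.~\cite{Chen2}.

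\appendix
\section{Separated solutions and connection formula}\label{app:connection}
\subsection{Bounds on the angular eigenvalue}\label{app:angular}
Let $m>0$ and $\Lambda={}_sA_{\ell m}(m/2)+s(s+1)$, so that $\delta^2=7m^2/4-1/4-\Lambda$. The number $\Lambda$ is an eigenvalue of the self-adjoint operator
\begin{equation}
 H=-\frac{\dd}{\dd\Theta}(1-\Theta^2)\frac{\dd}{\dd\Theta}
 +\frac{(m+s\Theta)^2}{1-\Theta^2}+s^2-\frac{m^2}{4}\Theta^2+sm\Theta
\end{equation}
on $-1<\Theta<1$, with regularity at both poles. Without the last two terms, the eigenvalues are $\ell(\ell+1)$.

For $m\ge|s|$, take
\begin{equation}
 \varphi=(1-\Theta)^{(m+s)/2}(1+\Theta)^{(m-s)/2}\ee^{\beta\Theta},\qquad \beta=-\frac{sm}{2(m+1)}.
\end{equation}
Direct differentiation and $\beta^2\le m^2/4$ give
\begin{equation}
 \frac{H\varphi}{\varphi}=m(m+1)+2s\beta-\beta^2(1-\Theta^2)-\frac{m^2}{4}\Theta^2
 \ge m(m+1)-\frac{s^2m}{m+1}-\frac{m^2}{4}.
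\end{equation}
Pairing $H\varphi$ with the positive ground state shows that the right-hand side bounds every eigenvalue from below (Barta's argument). Hence
\begin{equation}
 \delta^2\le m^2-\frac14-\frac{m(m+1-s^2)}{m+1}.
\end{equation}
The only case with $0<m<|s|$ is $m=1$, $|s|=2$. There $\Lambda>6-1/4-2$, so $\delta^2<-9/4$. Whenever $\delta^2>0$, we therefore have
\begin{equation}\label{eq:sector}
 \delta\le\tfrac12\ \text{ if }m=1,\qquad
 \delta^2\le\tfrac{53}{12}\ \text{ if }m=|s|=2,\qquad
 \delta<m\ \text{ otherwise}.
\end{equation}

For an upper bound on the lowest eigenvalue, use the lowest spin-weighted spherical harmonic as a Rayleigh trial function. It has $\langle\Theta\rangle=-ms/[\ell(\ell+1)]$. For $\ell=m\ge2$ this gives $\Lambda\le m(m+1)$, and so $\delta^2\ge3m^2/4-m-1/4>0$. For $\ell=|s|=2$ and $m=1$ it gives $\Lambda\le16/3$, and so $9/4<\mu^2\le23/6$.

\subsection{Floquet solutions}
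Write
\begin{equation}
 z=r-1,\quad \sigma=2\epsilon,\quad y=r-r_-,\quad q=2\omega-is,\quad
 p_\pm=\tfrac12\pm s-2i\omega,\quad c=7\omega^2-A-s(s+1).
\end{equation}
Then $\Delta=z^2-\epsilon^2$ and $\mathcal K=\omega\Delta+2\omega z+k$. With $Y=\Delta^{s/2}R$, Eq.~\eqref{eq:radial} becomes
\begin{equation}
 (\Delta Y')'+\left[\omega^2z^2+2\omega(2\omega+is)z+c+\frac{k^2+2qkz+q^2\epsilon^2}{\Delta}\right]Y=0.
\end{equation}
We remove the ingoing and outgoing phases by setting
\begin{equation}
 R=\ee^{i\omega z}\Delta^{-s-i\omega}\left(\frac{y}{y-\sigma}\right)^{ik/\sigma}u.
\end{equation}
At $\epsilon=0$, the factor raised to the power $ik/\sigma$ is replaced by $\ee^{ik/y}$. The equation for $u$ is $Lu=0$, where
\begin{equation}\label{eq:L}
 Lu=(\Delta u')'+2i(\omega\Delta-qz-k)u'
 +\big[c-iq-q^2+\omega^2\epsilon^2+2\omega k+2i\omega(1-4i\omega)z\big]u.
\end{equation}
Acting on a power of $y$ gives
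\begin{equation}\label{eq:action}
 Ly^{\xi-p_-}=y^{\xi-p_-}\Big[2i\omega(\xi+p_+)\,y+B(\xi)-\sigma(\xi-p_-)(\xi-w)\,y^{-1}\Big],
\end{equation}
with
\begin{equation}
 B(\xi)=\xi^2-2i\omega\sigma\xi+B_0,\qquad
 B_0=c-\tfrac14+\omega^2\epsilon^2+2\omega k-2is\omega\sigma.
\end{equation}
The variable $w$ enters only through $\sigma w=\epsilon-2ik$. All coefficients are therefore holomorphic near $(k,\epsilon)=(0,0)$, and $B_0=-\nu_0^2+O(\eta)$.

We seek $u=\sum_{n\in\mathbb Z}f_ny^{n+\nu-p_-}$ with $f_0=1$. Define
\begin{equation}
 Q(\xi)=2i\omega\sigma(\xi+p_+)(\xi+1-p_-)(\xi+1-w),
\end{equation}
and suppose that nonzero numbers $D_n$, $n\ne0$, satisfy
\begin{equation}\label{eq:CF}
 D_n=B(\nu+n)+\frac{Q(\nu+n)}{D_{n+1}}\quad(n\ge1),\qquad
 D_n=B(\nu+n)+\frac{Q(\nu+n-1)}{D_{n-1}}\quad(n\le-1).
\end{equation}
For $n\ge1$, set
\begin{equation}\label{eq:ratios}
 f_n=-\frac{2i\omega(p_++\nu+n-1)}{D_n}f_{n-1},\qquad
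 f_{-n}=\frac{\sigma(p_--\nu+n-1)(w-\nu+n-1)}{D_{-n}}f_{-n+1}.
\end{equation}
By Eq.~\eqref{eq:action}, these coefficients solve the recurrence at every index $n\ne0$. The equation at $n=0$ is
\begin{equation}\label{eq:central}
 B(\nu)+\frac{Q(\nu)}{D_1}+\frac{Q(\nu-1)}{D_{-1}}=0.
\end{equation}

To solve Eq.~\eqref{eq:CF}, restrict $\nu$ to a small disk around $\nu_0$ or $-\nu_0$. By Eq.~\eqref{eq:nonres}, there is $c_0>0$ with $|n(n+2\nu)|\ge c_0n^2$ for all $n\ne0$. Put $D_n=n(n+2\nu)+e_n$. Then Eq.~\eqref{eq:CF} reads
\begin{equation}\label{eq:fixed}
 e_n=\nu^2+B_0+\left[\frac{Q}{D_{n\pm1}}-2i\omega\sigma(\nu+n)\right],
\end{equation}
with the argument of $Q$ and the sign as in Eq.~\eqref{eq:CF}.

On the ball $\sup_n|e_n|\le c_0/2$, we have $|D_{n\pm1}|\ge c_0n^2/2$, $D_{n\pm1}=n^2+O(|n|)$, and $Q=2i\omega\sigma n^3+O(\eta n^2)$. The terms linear in $n$ cancel, so the bracket in Eq.~\eqref{eq:fixed} is $O(\eta)$ uniformly in $n$. Its Lipschitz constant with respect to $(e_n)$ is also $O(\eta)$. For a small disk and small $\eta$, Eq.~\eqref{eq:fixed} is therefore a contraction of this ball. Its fixed point is a uniform limit of holomorphic iterates, and so is holomorphic in $(\nu,k,\epsilon)$.

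At $k=\epsilon=0$, Eq.~\eqref{eq:central} reduces to $\nu^2-\nu_0^2=0$. The implicit function theorem gives two holomorphic roots $\nu_\pm=\pm\nu_0+O(\eta)$. At either root, $e_n=O(\eta)$ uniformly in $n$.

By Eq.~\eqref{eq:ratios}, the two series converge for $|y|>|\sigma|$. They define solutions $u_\pm$, which are independent because $\nu_+-\nu_-\notin\mathbb Z$. Under $y\to\ee^{2\pi i}y$, their Wronskian is multiplied by $\exp[2\pi i(\nu_++\nu_--2p_-)]$. Abel's formula for Eq.~\eqref{eq:L} gives the multiplier $\exp[2\pi i(2iq)]$, and $2iq=1-2p_-$. Hence $\nu_++\nu_-$ is an integer, and it vanishes by continuity. From now on $\nu=\nu_+=-\nu_-$.

In terms of Pochhammer symbols, the coefficients of $u_+$ are
\begin{subequations}\label{eq:coefficients}
\begin{align}
 f_n&=\frac{(-2i\omega)^n(p_++\nu)_n}{n!\,(1+2\nu)_n}
 \prod_{j=1}^n\left[1+\frac{e_j}{j(j+2\nu)}\right]^{-1},\\
 f_{-n}&=\frac{\sigma^n(w-\nu)_n(p_--\nu)_n}{n!\,(1-2\nu)_n}
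 \prod_{j=1}^n\left[1+\frac{e_{-j}}{j(j-2\nu)}\right]^{-1}.
\end{align}
\end{subequations}
Those of $u_-$ have the same form with exponent $-\nu$. As $n\to\infty$, the two products converge uniformly. We call their limits $\Pi_\pm^\infty$ and $\Pi_\pm^H$, where the subscript refers to $u_\pm$. All four limits are holomorphic in $(k,\epsilon)$ and equal to $1+O(\eta)$.

\subsection{Endpoint amplitudes}
We read the connection coefficients from the large-order behavior of the series, a method used for Heun equations in Refs.~\cite{SS,LN}. If $c_n=n^\alpha[c_\infty+o(1)]$ with $\alpha\in\mathbb C$, then
\begin{subequations}\label{eq:abel}
\begin{align}
 \sum_{n\ge0}\frac{c_nX^n}{n!}&=\ee^XX^\alpha[c_\infty+o(1)],&&X\to+\infty,\label{eq:abel1}\\
 \sum_{n\ge0}c_nX^n&=\Gamma(\alpha+1)(1-X)^{-\alpha-1}[c_\infty+o(1)],&&X\to1^-,\quad\Re\alpha>-1.\label{eq:abel2}
\end{align}
\end{subequations}
The first formula holds because the Poisson weights concentrate at $n=X+O(\sqrt X)$. The second follows by comparison with the binomial series.

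On the ray~\eqref{eq:ray}, $X=-2i\omega y$ is positive. The terms with $n<0$ contribute at most a power of $y$, so Eqs.~\eqref{eq:coefficients} and~\eqref{eq:abel1} give
\begin{equation}\label{eq:I}
 u_\pm=y^{-p_-}\ee^XX^{p_+-1}[I_\pm+o(1)],\qquad
 I_\pm=\frac{(-2i\omega)^{\mp\nu}\,\Gamma(1\pm2\nu)}{\Gamma(p_+\pm\nu)}\,\Pi_\pm^\infty.
\end{equation}
In terms of $R$, the displayed behavior is the incoming wave $r^{-1-2i\omega}\ee^{-i\omega r}$. Thus the incoming amplitude of $c_+u_++c_-u_-$ is a nonzero multiple of $c_+I_++c_-I_-$.

Let $\epsilon>0$. The exponents of Eq.~\eqref{eq:L} at the horizon $y=\sigma$ are $0$ and $1-\gamma$, where $\gamma=p_-+w$. The ingoing solution has exponent $0$. When $\Im k>2\epsilon$ we have $\Re\gamma>1$, and Eq.~\eqref{eq:abel2} with $X=\sigma/y$ gives
\begin{equation}\label{eq:J}
 u_\pm=\sigma^{-p_-}\Gamma(\gamma-1)\Big(1-\frac\sigma y\Big)^{1-\gamma}[J_\pm+o(1)],\qquad
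 J_\pm=\frac{\sigma^{\pm\nu}\,\Gamma(1\mp2\nu)}{\Gamma(p_-\mp\nu)\Gamma(w\mp\nu)}\,\Pi_\pm^H.
\end{equation}
Hence $J_-u_+-J_+u_-$ is ingoing in this open set of frequencies.

At the critical point, each number $p_\pm\pm\nu_0$, for any choice of the two signs, has either a half-integer real part or imaginary part $-m$. The corresponding Gamma functions are therefore finite and nonzero for small $\eta$. Also, $1/\Gamma(w+\nu)$ and $1/\Gamma(w-\nu)$ have no common zero, because $2\nu\notin\mathbb Z$. The combination $J_-u_+-J_+u_-$ is thus holomorphic in $k$ and never identically zero. By analytic continuation it is the normalized ingoing solution throughout the neighborhood.

It follows that $B^{\rm inc}$ is a nowhere vanishing multiple of $J_-I_+-J_+I_-$. Its zeros are the roots of Eq.~\eqref{eq:exact}, with
\begin{equation}
 \mathcal C=\left[\frac{\Gamma(1+2\nu)}{\Gamma(1-2\nu)}\right]^2
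 \frac{\Gamma(p_+-\nu)\Gamma(p_--\nu)}{\Gamma(p_++\nu)\Gamma(p_-+\nu)}\,
 \frac{\Pi_+^\infty\Pi_-^H}{\Pi_-^\infty\Pi_+^H}.
\end{equation}
This function is holomorphic and nonzero near the origin, where it equals $C$.

At $\epsilon=0$, the factor $\sigma^n(w\mp\nu)_n$ in Eq.~\eqref{eq:coefficients} equals $(-2ik)^n$. On the horizon ray, $X=-2ik/y$ tends to $+\infty$, and Eq.~\eqref{eq:abel1} gives
\begin{equation}
 u_\pm=y^{-p_-}\ee^XX^{p_--1}[J_\pm+o(1)],\qquad
 J_\pm=\frac{(-2ik)^{\pm\nu}\,\Gamma(1\mp2\nu)}{\Gamma(p_-\mp\nu)}\,\Pi_\pm^H.
\end{equation}
The ingoing solution is the one without this exponential. The condition $J_-I_+=J_+I_-$ now gives Eq.~\eqref{eq:exact0}, with the same functions $\nu$ and $\mathcal C$.

\section{Level sets of the Gamma-function ratio}\label{app:levels}
In this appendix $\delta>0$, and $x,y$ are real variables. Stirling's formula and the reflection formula give, as $|w|\to\infty$,
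\begin{subequations}
\begin{align}
 G(w)&=w^{2i\delta}[1+O(w^{-1})],&&|\arg w|\le\alpha<\pi,\label{eq:right}\\
 G(w)&=S(w)\big(\tfrac12-w\big)^{2i\delta}[1+O(w^{-2})],&&\Re w\le\tfrac12,\label{eq:left}
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:S}
 S(w)=\frac{\sin\pi(w-i\delta)}{\sin\pi(w+i\delta)}=\frac{\ee^{2\pi\delta}V-1}{V-\ee^{2\pi\delta}},\qquad V=\ee^{2\pi iw}.
\end{equation}
The remainders are holomorphic in larger sectors and may be differentiated. The product formula for $\Gamma$ gives
\begin{equation}\label{eq:product}
 2g(-x-iy)=\sum_{j\ge0}F_y(j-x),\qquad
 F_y(u)=\log\frac{u^2+(y+\delta)^2}{u^2+(y-\delta)^2}.
\end{equation}
In particular, $g\le0$ for $\Im w\ge0$. For $y>0$, the function $F_y$ is positive, even, and decreasing in $|u|$.

\subsection{Closed loops}\label{app:loops}
With $\psi=\Gamma'/\Gamma$, we have
\begin{equation}
 g(w)=-\int_{-\delta}^{\delta}\Im\psi(w+iv)\,\dd v,\qquad
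 \Im\psi(x+iy)=\sum_{j\ge0}\frac{y}{(x+j)^2+y^2},
\end{equation}
whenever the segment avoids the poles of $\psi$. The same sum over all integers equals $\pi\sinh2\pi y/(\cosh2\pi y-\cos2\pi x)$. Hence $|\Im\psi|<\pi/2$ for $x\ge1/2$, $|\Im\psi|<\pi$ for half-integer $x$, and $|\Im\psi|\le\pi\coth\pi|y|$ for all $x$. Integration gives
\begin{equation}\label{eq:gbounds}
 |g|<\pi\delta\quad(\Re w\ge\tfrac12),\qquad
 |g|<2\pi\delta\quad(\Re w\in\mathbb Z+\tfrac12),\qquad
 |g|\le2\pi\delta\coth\pi(|\Im w|-\delta)\quad(|\Im w|>\delta).
\end{equation}

Let $|\Re\zeta|>2\pi\delta$. Choose $y_*>\delta$ with $2\pi\delta\coth\pi(y_*-\delta)<|\Re\zeta|$. By Eq.~\eqref{eq:gbounds}, every root of $G=\ee^\zeta$ lies inside one of the rectangles $|\Re w+j|<1/2$, $|\Im w|<y_*$, with $j\ge0$. Each rectangle contains one zero and one pole of $G$. On its boundary, either $|G|>|\ee^\zeta|$ everywhere or $|G|<|\ee^\zeta|$ everywhere. In both cases $G-\ee^\zeta$ has winding number zero. It has one pole, and therefore exactly one zero. This proves the closed-loop statement of Sec.~\ref{sec:levels}.

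\subsection{A barrier joining the poles}\label{app:barrier}
We show that $1<T<\ee^{\pi\delta}$. We also construct a closed, connected, unbounded set $\mathcal B$ in the lower half-plane that contains all poles of $G$ and satisfies
\begin{equation}\label{eq:barrier}
 \inf_{\mathcal B}g>h_1=\pi\delta+\log T.
\end{equation}
The definition of $T$ is equivalent to
\begin{equation}\label{eq:logT}
 \log T=\pi\int_{m-\delta}^{m+\delta}(1-\tanh\pi v)\,\dd v,
\end{equation}
so $T>1$. Increasing $x\ge0$ by one adds a positive term to Eq.~\eqref{eq:product}. It is therefore enough to bound $g(-x-iy)$ from below for $0\le x\le1$.

\emph{Case $\delta\le m-1/2$.} The integrand in Eq.~\eqref{eq:logT} is decreasing, so
\begin{equation}
 \log T\le L_\delta\equiv\pi\int_{1/2}^{1/2+2\delta}(1-\tanh\pi v)\,\dd v\le\min(0.521\delta,\,0.043).
\end{equation}
This gives $T<\ee^{\pi\delta}$. It also gives
\begin{equation}\label{eq:threeL}
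 3L_\delta<\log(1+2\delta).
\end{equation}
For $\delta\le1/4$, use $\log(1+2\delta)\ge4\delta\log(3/2)>1.62\delta$. For $\delta\ge1/4$, use $0.129<\log(3/2)$.

Let $\mathcal B$ consist of the half-line $x\ge0$, $y=\delta+1/2$, together with the vertical segments that join it to the poles. On the segment $x=0$, $\delta<y\le\delta+1/2$,
\begin{equation}
 \ee^{2g}=\frac{(y+\delta)\sinh\pi(y+\delta)}{(y-\delta)\sinh\pi(y-\delta)}\ge(1+4\delta)\ee^{2\pi\delta}.
\end{equation}
On the half-line, write $F=F_{\delta+1/2}$. For $0\le x\le1$,
\begin{equation}
 4g=\sum_{j\in\mathbb Z}F(j-x)+F(x)+\sum_{j\ge1}[F(j-x)-F(j+x)].
\end{equation}
Each bracket is nonnegative, and
\begin{equation}
 F(x)+F(1-x)-F(1+x)\ge\max\{F(x),F(1-x)\}\ge F(\tfrac12)\ge2\log(1+2\delta).
\end{equation}
The bilateral sum is
\begin{equation}
 \log\frac{\cosh2\pi(2\delta+\frac12)-\cos2\pi x}{\cosh\pi-\cos2\pi x}
 \ge2\log\frac{\cosh\pi(2\delta+\frac12)}{\cosh(\pi/2)}=4\pi\delta-2L_\delta.
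\end{equation}
Thus $2g\ge2\pi\delta-L_\delta+\log(1+2\delta)$ on all of $\mathcal B$. Equation~\eqref{eq:threeL} now gives Eq.~\eqref{eq:barrier}.

\emph{Case $\delta>m-1/2$.} By Eq.~\eqref{eq:sector}, $m\ge2$ and $\delta>3/2$. We have $T<1+\ee^{2\pi(\delta-m)}$, so $T<2$ if $\delta\le m$. If $\delta>m$, then $m=2$ and $2<\delta<2.102$, so $T<2.9$. In both situations $T<\ee^{\pi\delta}$.

Let $\mathcal B$ be the half-line $x\ge0$, $y=\delta$. The function $F_\delta(u)=\log(1+4\delta^2/u^2)$ is convex for $u>0$. For $0\le x\le1$, this gives $2g\ge2F_\delta(1/2)+\sum_{j\ge2}F_\delta(j)$, and hence
\begin{equation}
 \ee^{2g-2\pi\delta}\ge\frac{(1+16\delta^2)^2}{1+4\delta^2}\,\frac{1-\ee^{-4\pi\delta}}{4\pi\delta}
 \ge\frac1\pi\Big(16\delta-\frac2\delta\Big)\big(1-\ee^{-4\pi\delta}\big).
\end{equation}
The last expression exceeds $7$ for $\delta\ge3/2$ and $9.8$ for $\delta\ge2$. It therefore exceeds $T^2$, which proves Eq.~\eqref{eq:barrier}.

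\subsection{The open curve}
Choose $0<\theta<1$ such that $[h_1-4\theta,h_1+4\theta]\subset(\pi\delta,2\pi\delta)$ and $\inf_{\mathcal B}g>h_1+4\theta$. Fix $h$ with $|h-h_1|<\theta$.

The level set $g=h$ lies in $\Im w<0$ and $\Re w<1/2$, and it avoids $\mathcal B$. Its intersection with any vertical strip is bounded, because $g\to\pi\delta$ as $\Im w\to-\infty$ in the strip.

The level set contains no closed curve. By the maximum principle, such a curve would enclose a zero or a pole of $G$. However, every zero is joined to infinity within the upper half-plane, where $g<h$. Every pole is joined to infinity within $\mathcal B$, where $g>h$.

Next consider the line $w=-n-1/2-iy$, $y>0$, for a large integer $n$. Equation~\eqref{eq:left} gives
\begin{equation}
 g=\log\frac{\cosh\pi(y+\delta)}{\cosh\pi(y-\delta)}-2\delta\arctan\frac{y}{n+1}+O(|w|^{-2}).
\end{equation}
The first term has positive derivative, and it rises from $0$ to $2\pi\delta$ with an exponentially small tail. There is thus one transversal crossing of the level $h$ at bounded $y$. Beyond it, $g>h$ until $y/n$ is of order one. There $g$ approaches $2\pi\delta-2\delta\arctan(y/n)$, together with its derivative in $y/n$. This function decreases from $2\pi\delta$ to $\pi\delta$, and gives exactly one more transversal crossing.

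The part of the level set in $\Re w\ge-n-1/2$ is therefore a finite graph with no cycle and exactly two endpoints. A critical point of the harmonic function $g$ would be a vertex of degree at least four, and would force at least four endpoints. The graph is thus a single arc without critical points. Letting $n\to\infty$ shows that the whole level set is one regular curve.

The lower half-plane with $\mathcal B$ removed is simply connected and contains no zero or pole of $G$. Let $\Phi$ be the branch of $\log G$ on it with $\Phi=2i\delta\Log w+o(1)$ as $w\to-i\infty$. By Eq.~\eqref{eq:left}, the distant part of $\Omega$ has two pieces.

In the first piece, $\arg w$ stays in a compact subset of $(-\pi,-\pi/2)$. Equation~\eqref{eq:right} gives
\begin{equation}\label{eq:end1}
 \Phi=2i\delta\Log w+O(w^{-1}).
\end{equation}

In the second piece, $\Im w$ is bounded, $\Re w\to-\infty$, and $\big|\log|S|-h_1\big|<2\theta$. By Eq.~\eqref{eq:S}, this inequality defines an annulus in the $V$ plane. Its inner disk contains $V=0$ and the zero of $S$, but not the pole. Hence $S/V$ has a bounded single-valued logarithm on the annulus. The preimage of the annulus is a band between two periodic graphs over $\Re w$. The far left part of the band is connected and avoids $\mathcal B$, so
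\begin{equation}\label{eq:end2}
 \Phi=2\pi iw+2i\delta\log|w|+O(1)
\end{equation}
there.

Along each level curve, $\Im\Phi$ is strictly monotonic because $\Phi'\ne0$. By Eqs.~\eqref{eq:end1} and~\eqref{eq:end2}, it runs from $-\infty$ to $+\infty$. Thus $\Phi$ is a holomorphic bijection from $\Omega$ onto the strip. Inverting the two asymptotic formulas gives Eq.~\eqref{eq:tau}.

\section{Uniform location of the roots}\label{app:roots}
Throughout this appendix, $K$ denotes a constant independent of $k$, $\epsilon$, $j$, and $N$. The notation $\asymp$ means that the ratio of two quantities is bounded above and below by such constants. Define
\begin{equation}
 \mathcal G(k,\epsilon)=\frac{\epsilon^{2\nu}\,\Gamma(w+\nu)}{Z_b(k,\epsilon)\,\Gamma(w-\nu)},
\end{equation}
so that the QNM condition is $\mathcal G=1$. We use repeatedly
\begin{equation}\label{eq:basic}
 \nu-\nu_0=O(\eta),\qquad \frac{Z_b(k,\epsilon)}{Z_b(0,0)}=1+O(\eta),\qquad \epsilon(2+|w|)\asymp\eta.
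\end{equation}
Every root found below is simple, so the implicit function theorem makes it real analytic in $\epsilon>0$.

\subsection{Imaginary critical exponent}
Let $\nu_0=\mu>0$, and let $d_w$ be the distance from $w+\nu$ to $\{0,-1,-2,\dots\}$. Stirling's formula and reflection bound the ratio of Gamma functions by $K(2+|w|)^{2\Re\nu}(1+1/d_w)$. Since $(\nu-\mu)\log\eta$ is bounded, Eq.~\eqref{eq:basic} gives
\begin{equation}
 |\mathcal G|\le K\eta^{2\mu}(1+1/d_w).
\end{equation}
For small $\eta$, every root therefore has $d_w\le K\eta^{2\mu}$. It lies in one of the disks $|w+j+\mu|<1/4$.

On such a disk $\eta\asymp\eta_j$, and $|\mathcal G|<1$ on its boundary when $\eta_j$ is small. Inside, $w+\nu+j$ has exactly one zero, by Rouch\'e's theorem. This zero is a simple pole of $\mathcal G$, because $2\nu\notin\mathbb Z$. The function $\mathcal G-1$ has winding number zero and one pole, so it has exactly one zero.

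At that zero $w=-j-\nu+O(\eta_j^{2\mu})$, which is Eq.~\eqref{eq:caseI}. At $\epsilon=0$, the left-hand side of Eq.~\eqref{eq:exact0} tends to zero with $k$, so there is no small root. This proves (i) and the corresponding part of (iv).

\subsection{Reduction for a real critical exponent}
Let $\nu_0=i\delta$. If $b\ne1$, choose $0<\theta<\min(1,|h_b|-2\pi\delta)$. If $b=1$, take $\theta$ from Appendix~\ref{app:levels}. By Eq.~\eqref{eq:left}, there is $0<d<\min(\delta,1/2)$, independent of $j$, such that $|g|>|h_b|+2$ on all the closed disks $|w+j\pm i\delta|\le d$.

Outside the interiors of these disks,
\begin{equation}\label{eq:E}
 \mathcal G=\epsilon^{2i\delta}G(w)\,\ee^{E-\zeta_b},\qquad
 E=\int_{i\delta}^{\nu}\big[2\log\epsilon+\psi(w+v)+\psi(w-v)\big]\dd v-\log\frac{Z_b(k,\epsilon)}{Z_b(0,0)}.
\end{equation}
At distance at least $d/2$ from its poles, the digamma function satisfies $|\psi(z)-\log(2+|z|)|\le K$. By Eq.~\eqref{eq:basic}, the integrand is $2\log\eta+O(1)$. Thus $E$ is holomorphic in $k$, and
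\begin{equation}\label{eq:Ebound}
 |E|\le K\eta|\log\eta|.
\end{equation}
The large terms $\log\epsilon$ and $\log|w|$ have combined into $\log\eta$, which makes the estimate uniform in the overtone number. Fix $\eta_*$ so that $|E|<\theta/4$ for $\eta\le\eta_*$.

No root with $\eta\le\eta_*/2$ lies in the excluded disks. On the boundary of a disk around a pole of $G$, Eq.~\eqref{eq:E} gives $|1/\mathcal G|<1$. The function $1/\mathcal G$ is holomorphic inside, so the maximum principle excludes $\mathcal G=1$. The same argument applies to $\mathcal G$ in the disks around the zeros of $G$.

For $\eta\le\eta_*/2$, the QNM condition is therefore equivalent to
\begin{equation}\label{eq:reduced}
 G(w)=\exp(\zeta_b-2i\delta\log\epsilon-E),
\end{equation}
with $w$ outside the disks.

At $\epsilon=0$, Eq.~\eqref{eq:exact0} can be written in the same way:
\begin{equation}\label{eq:reduced0}
 \ee^{2i\delta\Log(-ik)}=\ee^{\zeta_b-E_0},\qquad
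 E_0=2(\nu-i\delta)\Log(-ik)-\log\frac{Z_b(k,0)}{Z_b(0,0)}=O\big(|k|\,\big|\log|k|\big|\big).
\end{equation}

\subsection{Sheets with closed loops}
Let $b\ne1$ and $\zeta_*=\zeta_b-2i\delta\log\epsilon$. By Appendix~\ref{app:loops}, every root of Eq.~\eqref{eq:reduced} has $w=\tau_j(\zeta)$ for a unique $j$, where
\begin{equation}\label{eq:rouche1}
 \zeta-\zeta_*+E=0.
\end{equation}
For $w=\tau_j(\zeta)$ and $|\zeta-\zeta_*|\le\theta/2$, we have $\eta\asymp\eta_j$. If $\eta_j\le\rho_1$ with $\rho_1$ small, then $|E|<\theta/4$ on this disk. Rouch\'e's theorem gives exactly one root of Eq.~\eqref{eq:rouche1}, and it is simple.

Cauchy's estimate bounds $\tau_j'$ uniformly in $j$, so Eq.~\eqref{eq:Ebound} gives Eq.~\eqref{eq:caseII}. The bound on the damping is the inequality $|\Re w+j|<1/2$. Any root with $\eta\le\rho_2$ has $\eta_j\le K\rho_2$, and is on the list if $\rho_2$ is small.

At $\epsilon=0$, the real part of $2i\delta\Log(-ik)$ lies in $[-2\pi\delta,2\pi\delta]$. Since $|h_b|>2\pi\delta$, Eq.~\eqref{eq:reduced0} has no small root. This proves (ii) and the corresponding part of (iv).

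\subsection{The exceptional sheet}
Let $b=1$. Every root of Eq.~\eqref{eq:reduced} lies in $\Omega$, and determines the integer
\begin{equation}\label{eq:label}
 N=\frac{\zeta_1-2i\delta\log\epsilon-\Phi(w)-E}{2\pi i}.
\end{equation}
With $\zeta=\Phi(w)$, the equation for the label $N$ is
\begin{equation}\label{eq:rouche2}
 \zeta-\zeta^{(N)}+E=0,\qquad \zeta^{(N)}=\zeta_1-2\pi iN-2i\delta\log\epsilon.
\end{equation}

Equation~\eqref{eq:tau} implies $2+|\tau(\zeta)|\asymp1+\ee^{\Im\zeta/(2\delta)}+\max(0,-\Im\zeta)$. On the disk $|\zeta-\zeta^{(N)}|\le\theta/2$, we therefore have
\begin{equation}\label{eq:size}
 \eta\asymp\epsilon+\ee^{-\pi N/\delta}+\epsilon\max\Big(0,\,N-\frac\delta\pi\log\frac1\epsilon\Big).
\end{equation}
If $N\ge N_0$ and $\epsilon N\le\rho_1$, with $N_0$ large and $\rho_1$ small, then $\eta\le\eta_*/2$ on the disk. Rouch\'e's theorem gives exactly one root of Eq.~\eqref{eq:rouche2}, and it is simple. This proves Eq.~\eqref{eq:caseIII}.

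Conversely, suppose that a root has $\eta\le\rho_2$. Equation~\eqref{eq:size} gives $\ee^{-\pi N/\delta}\le K\rho_2$ and $\epsilon N\le K\rho_2|\log\rho_2|$. For small $\rho_2$, its label lies in the range just treated, so the root is on the list.

Now fix $N$ and let $\epsilon\to0$. The variable $\hat\zeta=\zeta+2i\delta\log\epsilon$ ranges over the fixed disk $|\hat\zeta-\zeta_1+2\pi iN|\le\theta/2$, while $\Im\zeta\to+\infty$. By Eq.~\eqref{eq:tau},
\begin{equation}
 -ik=\epsilon\big[\tau(\zeta)-\tfrac12\big]=\ee^{\hat\zeta/(2i\delta)}+O(\epsilon)
\end{equation}
uniformly on this disk. The argument of $w$ stays in a compact subset of $(-\pi,-\pi/2)$. Hence $\log\epsilon+\psi(w\pm v)\to\Log(-ik)$ in Eq.~\eqref{eq:E}, and $E\to E_0$ uniformly.

By Hurwitz's theorem, the root converges to the unique root of
\begin{equation}
 2i\delta\Log(-ik)=\zeta_1-2\pi iN-E_0
\end{equation}
in the disk, which is simple. By Eq.~\eqref{eq:reduced0}, this root is an extremal QNM. Every sufficiently small root of Eq.~\eqref{eq:reduced0} solves the same equation for some $N\ge N_0$, so there are no others.

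Finally, $E_0=O(N\ee^{-\pi N/\delta})$, $h_1/(2\delta)=\pi/2+\vartheta$, and $\omega=(m+k)/2$ at extremality. These relations give Eq.~\eqref{eq:endpoint}. The bound $1<T<\ee^{\pi\delta}$ gives $0<\vartheta<\pi/2$, so $\Im\omega_N^{\rm ext}<0$ once $N_0$ is large enough. This completes the proof of (iii) and (iv).

\end{document}
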